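\documentclass[aps, prl, reprint]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\allowdisplaybreaks

\begin{document}

\title{Supersymmetric Magic Trap for the Rotational Ladder of $^{23}$Na$^{40}$K Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We propose a two-color optical trap that is magic for the entire ladder of stretched rotational states of a polar molecule. One circularly polarized color lies at the origin of a narrow electronic band, and the other is far detuned. If the two electronic states have equal rotational constants, all stretched states have exactly the same polarizability. If they also have equal background polarizabilities, the Hamiltonian is supersymmetric and the light shifts agree at every intensity. $^{23}$Na$^{40}$K nearly meets the first condition. In the standard polarizability model, the potentials of its eleven lowest stretched states differ by about one part in $10^4$, while the largest scattering rate on the narrow transition is six times lower than in the known magic trap for two states.
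\end{abstract}

\maketitle

An optical trap shifts each internal state of a particle by a different amount. Variations of the intensity then become variations of transition frequencies, which destroy coherence. Magic traps avoid this by making the shifts equal, and they underlie optical lattice clocks~\cite{Ye_2008}. Polar molecules pose a harder version of the problem, because their use as qudits~\cite{Sawant_2020} or synthetic lattices~\cite{Sundar_2018} requires equal shifts for many rotational states at once. Far-detuned light at a magic polarization removes the linear differential shifts~\cite{Kotochigova_2010, Neyenhuis_2012, Seesselberg_2018, Rosenband_2018}. However, it couples different projections of the angular momentum, which causes shifts that are nonlinear in the intensity, and it is sensitive to polarization errors in first order.

Bause \textit{et al.}~\cite{Bause_2020} showed that light near a narrow transition avoids both problems, and realized a magic frequency for two rotational states of $^{23}$Na$^{40}$K. Guan \textit{et al.}~\cite{Guan_2021} found that heavier molecules have a window that is nearly magic for many states, and that a dc electric field makes it exact for three. Such traps have given second-scale coherence in RbCs~\cite{Gregory_2024, Ruttley_2025}. The best multilevel performance known to us is that of Hepworth \textit{et al.}~\cite{Hepworth_2025}, who observed second-scale coherence of three stretched states and predicted it for the stretched states up to $J=10$. In these traps the rotational structure of the transition prevents an exact magic condition for the whole ladder~\cite{Hepworth_2025, Raghuram_2026}. In this work, we use that structure to cancel the differential shifts. We find a limit in which two colors are exactly magic for infinitely many states and to all orders in the intensity, and we give the leading corrections for real molecules in closed form.

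We consider the stretched states $|X^1\Sigma^+, v=0, J, m_J=J\rangle$, called $|J\rangle$ in the following. Neighboring states of this ladder are connected by microwave transitions. The quantization axis is set by a magnetic field, the nuclear spins are stretched along it, and no dc electric field is applied. Two circularly polarized colors travel along this axis in the same spatial mode. The first has $\sigma^+$ polarization, intensity $I_1$, and a frequency $\omega$ near the band leading to $|b^3\Pi_0, v'=0\rangle$. The second has intensity $I_2$ and either helicity, and is far from all resonances. Two-color magic traps have been proposed for atoms~\cite{Arora_2010, Segura_2026}. The special feature here is the position of the first color. We measure it by the energy detuning $\delta=\hbar(\omega-\omega_0)+2B'$ from the band origin, where $\omega_0$ is the frequency of the $J=0\leftrightarrow J'=1$ line. $B$ and $B'$ are the rotational constants of the $X$ and $b$ states. The band has no $Q$ branch, so light at $\delta=0$ is not resonant.

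We treat both electronic states as rigid rotors and describe all other transitions by constant background polarizabilities $\alpha^\parallel_{\mathrm{bg}}$ and $\alpha^\perp_{\mathrm{bg}}$, as in Refs.~\cite{Bause_2020, Guan_2021}. With the polar angles $\vartheta,\varphi$ of the molecular axis, the rotating-frame Hamiltonian is
\begin{eqnarray}
\label{hamiltonian}
H &=& \begin{pmatrix} H_X & -g\sin\vartheta\, e^{-i\varphi}\\ -g\sin\vartheta\, e^{i\varphi} & H_b\end{pmatrix},\\
\nonumber H_X &=& B\mathbf{J}^2-U_\perp-\tfrac12\eta\sin^2\vartheta,\\
\nonumber H_b &=& B'\mathbf{J}^2-\delta-U'_\perp-\tfrac12\eta'\sin^2\vartheta .
\end{eqnarray}
Here, $U_\perp=\sum_k\alpha^\perp_{\mathrm{bg},k}I_k$ and $\eta=\sum_k(\alpha^\parallel_{\mathrm{bg},k}-\alpha^\perp_{\mathrm{bg},k})I_k>0$ are summed over the colors, and primes denote the same quantities for the $b$ state. The coupling obeys $g^2=KI_1/2$ with $K=9\pi\hbar c^2\Gamma/(2\omega_0^3)$, where $\Gamma$ is the partial linewidth defined in Ref.~\cite{Bause_2020}. All derivations are given in the Supplemental Material.

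The mechanism can be seen in first order of the intensity. A $\sigma^+$ photon couples $|J\rangle$ to a single excited level, with relative strength $(J+1)/(2J+3)$. For $B'=B$ and $\delta=0$, this level is detuned by $2B(J+1)$. The factors $J+1$ cancel, and the trap depth of $|J\rangle$ becomes
\begin{equation}
\label{mechanism}
U_J=U_\perp+\frac{\eta}{2}+\frac{1}{2J+3}\left(\frac{KI_1}{2B}-\frac{\eta}{2}\right).
\end{equation}
The narrow transition thus produces exactly the same dependence on $J$ as the anisotropic background, with the opposite sign. All stretched states are magic if
\begin{equation}
\label{condition}
\delta=0,\qquad KI_1=B\eta .
\end{equation}
The second condition only fixes the ratio $I_1/I_2$, so it holds throughout the trap. It does not require an isotropic polarizability, which is the basis of the traps in Refs.~\cite{Guan_2021, Gregory_2024, Ruttley_2025, Hepworth_2025}.

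This cancellation is the lowest order of an exact identity. Suppose that $B'=B$, that Eq.~(\ref{condition}) holds, and that the backgrounds of the two electronic states agree, $U'_\perp=U_\perp$ and $\eta'=\eta$. Then
\begin{eqnarray}
\label{susy}
H&=&BQ^2+BN(N+1)-U_\perp-\eta/2,\\
\label{supercharge}
Q&=&\begin{pmatrix}\lambda\cos\vartheta & J_-\\ J_+ & -\lambda\cos\vartheta\end{pmatrix},
\end{eqnarray}
where $\lambda=\sqrt{\eta/(2B)}$. The conserved quantity $N$ equals $J_z$ in the $X$ state and $J_z-1$ in the $b$ state. The Hermitian operator $Q$ is odd under the reflection $\vartheta\to\pi-\vartheta$, so it is a supercharge in the sense of supersymmetric quantum mechanics~\cite{Witten_1981}. For every integer $J\geq0$ it has exactly one zero mode with $N=J$,
\begin{equation}
\label{zeromode}
\Psi_J\propto\begin{pmatrix}\mathcal{I}_J(\lambda\sin\vartheta)\,e^{iJ\varphi}\\ \mathcal{I}_{J+1}(\lambda\sin\vartheta)\,e^{i(J+1)\varphi}\end{pmatrix},
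\end{equation}
where $\mathcal{I}_J$ is a modified Bessel function. This is the dressed state that evolves from $|J\rangle$ as the light is turned on. Its energy is
\begin{equation}
\label{energy}
E_J=BJ(J+1)-U_\perp-\eta/2
\end{equation}
for all $J$ and all intensities. The light deforms the wavefunctions and mixes the electronic states, but every transition frequency of the ladder keeps its free-space value, and all hyperpolarizabilities vanish.

Supersymmetric factorization has been applied to stretched states before. Lemeshko \textit{et al.}~\cite{Lemeshko_2011} used it to solve a rotor in combined static and nonresonant optical fields, and it also occurs in models of quantum optics~\cite{Tomka_2015}. In Ref.~\cite{Lemeshko_2011}, each stretched state requires its own ratio of the field parameters. Here one ratio serves all states, which is what makes the trap magic.

For a real molecule, the asymmetry $\varepsilon=(B'-B)/(B'+B)$ is not zero. Its leading effect can be removed by setting
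\begin{equation}
\label{retuned}
\delta=0,\qquad KI_1=\tfrac14(3B+B')\,\eta .
\end{equation}
To first order in the intensity, and without expanding in $\varepsilon$, the depths are then
\begin{equation}
\label{depth}
U_J=U_\perp+\frac{\eta}{2}\left[1-\frac{\varepsilon/2}{1+\varepsilon(J+1)}\right].
\end{equation}
This expression does not involve the background of the $b$ state. As long as $1+\varepsilon(J_{\max}+1)>0$, the largest difference between any two states with $J\leq J_{\max}$ is
\begin{equation}
\label{spread}
\delta U=\frac{\eta}{4}\,\frac{\varepsilon^2J_{\max}}{(1+\varepsilon)\,[1+\varepsilon(J_{\max}+1)]},
\end{equation}
which is of second order in $\varepsilon$.

$^{23}$Na$^{40}$K is well suited to this scheme, since the constants of Ref.~\cite{Bause_2020} give $\varepsilon=-0.006(4)$. The band origin lies $5.58$\,GHz below the $J=0\leftrightarrow J'=1$ line at 866\,nm. If the second color is close enough in wavelength to have the same background, the first should carry 43\% of the total intensity. For $J_{\max}=10$ we obtain $\delta U/U=1.2\times10^{-4}$, where $U$ is the common depth. The uncertainty of $B'$ allows values from $1.5\times10^{-5}$ to $3.3\times10^{-4}$. For the same eleven states of RbCs, the optimized prediction of Ref.~\cite{Hepworth_2025} corresponds to $\delta U/U\approx1.6\times10^{-3}$, which is an order of magnitude larger than our central value.

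The larger number of magic states does not cost lifetime. For $B'=B$, the population of the $b$ state at low intensity is
\begin{equation}
\label{population}
P_J=\frac{\eta}{4B(J+1)(2J+3)},
\end{equation}
and photons are scattered on the narrow transition at the rate $\Gamma_eP_J$, where $\Gamma_e$ is the natural linewidth. The rate is largest for $J=0$ and falls quickly along the ladder. At a depth of $k_B\times1\,\mu$K it is $0.070\,\mathrm{s}^{-1}$ for $J=0$ and $0.021\,\mathrm{s}^{-1}$ for $J=1$. The two states in the magic trap of Ref.~\cite{Bause_2020} scatter at $0.10$ and $0.42\,\mathrm{s}^{-1}$. Since $P_J$ is also the derivative of $U_J$ with respect to $\delta$, the sensitivity to laser frequency noise is reduced as well, see Table~\ref{comparison}.

\begin{table}
\caption{Magic traps for $^{23}$Na$^{40}$K at a depth of $k_B\times1\,\mu$K. Both columns are calculated from the constants measured in Ref.~\cite{Bause_2020}. The last two rows give the worst case among the listed states.}
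\begin{ruledtabular}
\begin{tabular}{l l l}
Quantity & Ref.~\cite{Bause_2020} & This work\\
\hline
States & $J=0,1$ & $J=0,\dots,10$\\
$\delta U/U$ & 0 & $1.2\times10^{-4}$\\
$(\omega-\omega_0)/2\pi$ (GHz) & $10.15$ & $-5.58$\\
Total intensity (W/cm$^2$) & 700 & 330\\
Scattering via $b$ (s$^{-1}$) & 0.42 & 0.070\\
Differential shift (Hz/MHz) & 3.9 & 0.84\\
\end{tabular}
\end{ruledtabular}
\label{comparison}
\end{table}

The second color is necessary. For $B'=B$ and $K>B(\alpha^\parallel_{\mathrm{bg}}-\alpha^\perp_{\mathrm{bg}})$, no single frequency, with any polarization, gives $|0\rangle$ and three other stretched states exactly the same polarizability. $^{23}$Na$^{40}$K satisfies this inequality by a factor of 2.3. The two-color trap can also be made state dependent without changing either frequency. Let both colors carry a fraction $p$ of $\pi$ and a fraction $p$ of $\sigma^-$ polarization, with the rest in $\sigma^+$. For $B'=B$ and in first order, $|0\rangle$ then keeps its depth, while all states with $J\geq1$ remain magic with each other at a depth that is smaller by $p\eta/2$.

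Three limitations should be noted. First, the ratio $I_1/I_2$ must be stabilized. A relative error $r$ gives differential shifts of up to $0.11\,rU$ for $J\leq10$, or $h\times0.24$\,Hz for $r=10^{-4}$ at $k_B\times1\,\mu$K. Polarization errors, in contrast, enter only in second order because they change $N$. Second, the backgrounds of the $X$ and $b$ states will generally differ, and we have no values for the latter. This adds a shift that is quadratic in the intensity and equal to $P_J$ times the difference of the two background shifts, with $P_J<10^{-6}$ at $k_B\times1\,\mu$K. Equation~(\ref{energy}) is therefore not exact beyond first order for a generic choice of the second color. Third, the model omits the weak dependence of the background itself on rotation, which near $J=10$ may exceed Eq.~(\ref{spread}). The part that is linear in $J$ can be offset with the helicity of the second color. Our numbers are thus predictions of the standard model of such traps, and the coherence time that can be reached remains to be measured.

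In conclusion, we have shown that circularly polarized light at the origin of a narrow band, combined with one far-detuned color, can trap all stretched rotational states of a molecule in the same potential. The magic condition coincides with a supersymmetry of the driven rotor, whose zero modes are the trapped states. For $^{23}$Na$^{40}$K, the scheme extends magic trapping from two states to a long ladder and lowers the photon scattering. This may allow synthetic dimensions and qudits~\cite{Sundar_2018, Sawant_2020, Raghuram_2026} in a fermionic molecule whose transition is too weak for the far-detuned magic window of Ref.~\cite{Guan_2021}. The same formulas apply to any $^1\Sigma$ molecule with a narrow parallel band and similar rotational constants in the two states.

\begin{thebibliography}{99}

\bibitem{Ye_2008} J. Ye, H. J. Kimble, and H. Katori, Science \textbf{320}, 1734 (2008).

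\bibitem{Sawant_2020} R. Sawant \textit{et al.}, New J. Phys. \textbf{22}, 013027 (2020).

\bibitem{Sundar_2018} B. Sundar, B. Gadway, and K. R. A. Hazzard, Sci. Rep. \textbf{8}, 3422 (2018).

\bibitem{Kotochigova_2010} S. Kotochigova and D. DeMille, Phys. Rev. A \textbf{82}, 063421 (2010).

\bibitem{Neyenhuis_2012} B. Neyenhuis \textit{et al.}, Phys. Rev. Lett. \textbf{109}, 230403 (2012).

\bibitem{Seesselberg_2018} F. See{\ss}elberg \textit{et al.}, Phys. Rev. Lett. \textbf{121}, 253401 (2018).

\bibitem{Rosenband_2018} T. Rosenband, D. D. Grimes, and K.-K. Ni, Opt. Express \textbf{26}, 19821 (2018).

\bibitem{Bause_2020} R. Bause, M. Li, A. Schindewolf, X.-Y. Chen, M. Duda, S. Kotochigova, I. Bloch, and X.-Y. Luo, Phys. Rev. Lett. \textbf{125}, 023201 (2020).

\bibitem{Guan_2021} Q. Guan, S. L. Cornish, and S. Kotochigova, Phys. Rev. A \textbf{103}, 043311 (2021).

\bibitem{Gregory_2024} P. D. Gregory \textit{et al.}, Nat. Phys. \textbf{20}, 415 (2024).

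\bibitem{Ruttley_2025} D. K. Ruttley, T. R. Hepworth, A. Guttridge, and S. L. Cornish, Nature \textbf{637}, 827 (2025).

\bibitem{Hepworth_2025} T. R. Hepworth, D. K. Ruttley, F. von Gierke, P. D. Gregory, A. Guttridge, and S. L. Cornish, arXiv:2412.15088.

\bibitem{Raghuram_2026} A. P. Raghuram \textit{et al.}, arXiv:2604.00745.

\bibitem{Arora_2010} B. Arora, M. S. Safronova, and C. W. Clark, Phys. Rev. A \textbf{82}, 022509 (2010).

\bibitem{Segura_2026} E. A. Segura Carrillo, E. J. Meier, and M. J. Martin, arXiv:2601.16328.

\bibitem{Witten_1981} E. Witten, Nucl. Phys. B \textbf{188}, 513 (1981).

\bibitem{Lemeshko_2011} M. Lemeshko, M. Mustafa, S. Kais, and B. Friedrich, Phys. Rev. A \textbf{83}, 043415 (2011).

\bibitem{Tomka_2015} M. Tomka, M. Pletyukhov, and V. Gritsev, Sci. Rep. \textbf{5}, 13097 (2015).

\bibitem{DLMF} \textit{NIST Digital Library of Mathematical Functions}, Secs.~10.25 and 10.29.

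\bibitem{VanVleck_1932} J. H. Van Vleck, \textit{The Theory of Electric and Magnetic Susceptibilities} (Clarendon, Oxford, 1932).

\end{thebibliography}

\clearpage

\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}

\section*{Supplemental Material}

\subsection{Theoretical description of the trap}

Let $\mathbf{n}$ be the unit vector along the molecular axis. Far-detuned light of intensity $I$ and polarization $\mathbf{e}$ produces the potential
\begin{equation}
-I\left[\alpha^\perp_{\mathrm{bg}}+(\alpha^\parallel_{\mathrm{bg}}-\alpha^\perp_{\mathrm{bg}})\,|\mathbf{e}\cdot\mathbf{n}|^2\right].
\end{equation}
For either circular polarization, $|\mathbf{e}\cdot\mathbf{n}|^2=\frac12\sin^2\vartheta$. This gives the diagonal terms of Eq.~(\ref{hamiltonian}). We drop the beat note between the colors, which requires it to be fast compared with the rotation and off resonance with vibrational Raman transitions.

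The dipole moment of the $X\leftrightarrow b$ transition is parallel to $\mathbf{n}$. In the rotating-wave approximation, $\sigma^+$ light therefore couples the two states with an amplitude proportional to $\sin\vartheta\,e^{i\varphi}$. The resulting shift of $|0\rangle$ is $2g^2/[3\hbar(\omega-\omega_0)]$. For $g^2=KI_1/2$, this reproduces the resonant polarizability $-3\pi c^2\Gamma/[2\omega_0^3(\omega-\omega_0)]$ of Ref.~\cite{Bause_2020}.

A state with stretched rotation and stretched nuclear spins is the only one with its total projection in its rotational level. The same holds for the excited level to which it is coupled. Hyperfine interactions do not mix these states within a level, and we omit them. Spontaneous decay is treated perturbatively, since $\hbar\Gamma_e\ll B$.

\subsection{Exact solution}

We use
\begin{equation}
\label{ladder}
J_\pm=e^{\pm i\varphi}\left(\pm\partial_\vartheta+i\cot\vartheta\,\partial_\varphi\right),
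\end{equation}
from which
\begin{eqnarray}
[J_\pm,\cos\vartheta]&=&\mp\sin\vartheta\,e^{\pm i\varphi},\\
J_\mp J_\pm&=&\mathbf{J}^2-J_z(J_z\pm1).
\end{eqnarray}
The four entries of the square of Eq.~(\ref{supercharge}) are
\begin{eqnarray}
\nonumber (Q^2)_{XX}&=&\mathbf{J}^2-J_z(J_z+1)+\lambda^2\cos^2\vartheta,\\
\nonumber (Q^2)_{bb}&=&\mathbf{J}^2-J_z(J_z-1)+\lambda^2\cos^2\vartheta,\\
\nonumber (Q^2)_{bX}&=&\lambda[J_+,\cos\vartheta]=-\lambda\sin\vartheta\,e^{i\varphi},\\
(Q^2)_{Xb}&=&-\lambda[J_-,\cos\vartheta]=-\lambda\sin\vartheta\,e^{-i\varphi}.
\end{eqnarray}
In both diagonal entries, the term containing $J_z$ equals $N(N+1)$. We have $B\lambda^2=\eta/2$, and Eq.~(\ref{condition}) gives $g^2=B\eta/2$, that is, $g=B\lambda$. Inserting $\cos^2\vartheta=1-\sin^2\vartheta$ and comparing with Eq.~(\ref{hamiltonian}) for $B'=B$, $U'_\perp=U_\perp$, and $\eta'=\eta$ proves Eq.~(\ref{susy}). The operator $Q$ commutes with $N$. Both $J_\pm$ and $\cos\vartheta$ change sign under $\vartheta\to\pi-\vartheta$, so $Q$ anticommutes with this reflection.

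A state with $N=J$ has the components $F(\vartheta)e^{iJ\varphi}$ and $G(\vartheta)e^{i(J+1)\varphi}$. By Eq.~(\ref{ladder}), it is annihilated by $Q$ if and only if
\begin{eqnarray}
\nonumber \partial_\vartheta F-J\cot\vartheta\,F&=&\lambda\cos\vartheta\,G,\\
\partial_\vartheta G+(J+1)\cot\vartheta\,G&=&\lambda\cos\vartheta\,F.
\end{eqnarray}
On each hemisphere we introduce $y=\lambda\sin\vartheta$ for $\lambda>0$. The common factor $\lambda\cos\vartheta$ drops out and leaves
\begin{equation}
\label{bessel}
\frac{dF}{dy}-\frac{J}{y}F=G,\qquad \frac{dG}{dy}+\frac{J+1}{y}G=F.
\end{equation}
These are the recurrence relations of the modified Bessel functions~\cite{DLMF}. Two independent solutions are $(F,G)=(\mathcal{I}_J,\mathcal{I}_{J+1})$ and $(\mathcal{K}_J,-\mathcal{K}_{J+1})$. The second is not square integrable at the pole because $\mathcal{K}_{J+1}\sim y^{-J-1}$. Continuity at the equator requires the same multiple of the first solution on both hemispheres. This gives Eq.~(\ref{zeromode}) and shows that it is unique.

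The function $\mathcal{I}_J(\lambda\sin\vartheta)e^{iJ\varphi}$ is $(n_x+in_y)^J$ times an entire function of $\sin^2\vartheta$, so $\Psi_J$ is smooth on the sphere. Since $Q^2\geq0$, it is the nondegenerate lowest state with $N=J$, and Eq.~(\ref{susy}) gives the energy (\ref{energy}). After normalization, $\Psi_J$ depends continuously on $\lambda$. For $\lambda\to0$ its $b$ component vanishes and its $X$ component becomes proportional to $\sin^J\!\vartheta\,e^{iJ\varphi}$, which is $|J\rangle$.

\subsection{Unequal rotational constants}

We now allow arbitrary $B'$, $\delta$, and backgrounds, and write $m=J+1$. For the state $|J\rangle$,
\begin{equation}
S_J\equiv\langle\sin^2\vartheta\rangle=\frac{2m}{2m+1}.
\end{equation}
Multiplying $|J\rangle$ by $\sin\vartheta\,e^{i\varphi}$ gives $\sqrt{S_J}$ times the stretched state with $J'=m$. The energy of this level relative to $|J\rangle$ is
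\begin{eqnarray}
\nonumber D_J&=&B'm(m+1)-Bm(m-1)-\delta\\
&=&(B+B')\,m\,(1+\varepsilon m)-\delta.
\end{eqnarray}
To first order in the intensity, the depth and the excited population are
\begin{eqnarray}
\label{firstorder}
U_J&=&U_\perp+\frac{m}{2m+1}\left(\eta+\frac{KI_1}{D_J}\right),\\
\label{pgeneral}
P_J&=&\frac{m}{2m+1}\,\frac{KI_1}{D_J^2}=\frac{\partial U_J}{\partial\delta}.
\end{eqnarray}
For $B'=B$ and $\delta=0$, Eq.~(\ref{firstorder}) reduces to Eq.~(\ref{mechanism}). With $KI_1=B\eta$, Eq.~(\ref{pgeneral}) gives Eq.~(\ref{population}).

For $\delta=0$ and general $\varepsilon$, we insert the identity
\begin{equation}
\frac{1}{1+\varepsilon m}=\frac{1}{1-\varepsilon/2}\left[1-\frac{\varepsilon}{2}\,\frac{2m+1}{1+\varepsilon m}\right]
\end{equation}
and use $(B+B')(1-\varepsilon/2)=(3B+B')/2$. With $C=2KI_1/(3B+B')$, this yields
\begin{equation}
\label{partial}
U_J=U_\perp+\frac{\eta}{2}+\frac{C-\eta/2}{2m+1}-\frac{\varepsilon C/2}{1+\varepsilon m}.
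\end{equation}
Equation~(\ref{retuned}) states that $C=\eta/2$, which proves Eq.~(\ref{depth}). That expression increases with $J$ for either sign of $\varepsilon$ while $1+\varepsilon m>0$. The largest difference is therefore $U_{J_{\max}}-U_0$, which is Eq.~(\ref{spread}).

\subsection{Hyperpolarizability}

To obtain the next order, we eliminate the $b$ component from the eigenvalue equation. The remaining operator is
\begin{equation}
H_X-g^2\sin\vartheta\,e^{-i\varphi}\,(H_b-E)^{-1}\sin\vartheta\,e^{i\varphi}.
\end{equation}
There are two contributions that are quadratic in the intensity. The first comes from the light shifts in the denominator. They change $D_J$ to $D_J+U_J-U'_J$, where $U'_J=U'_\perp+\eta'S_{J+1}/2$, and thereby shift the energy by $P_J(U_J-U'_J)$.

The second comes from rotational mixing. In first order, the perturbation acts on $|J\rangle$ as $-U_\perp-(\eta/2+g^2/D_J)\sin^2\vartheta$. It connects $|J\rangle$ only to the level $J+2$ with $m_J=J$, which lies higher by $2B(2J+3)$. The squared matrix element of $\sin^2\vartheta$ between these states is the variance
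\begin{equation}
S_J(S_{J+1}-S_J)=\frac{4(J+1)}{(2J+3)^2(2J+5)}.
\end{equation}
The total second-order energy is thus
\begin{eqnarray}
\label{secondorder}
\nonumber E_J^{(2)}&=&P_J(U_J-U'_J)\\
&&-\left(\frac{\eta}{2}+\frac{g^2}{D_J}\right)^{2}\frac{2(J+1)}{B(2J+3)^3(2J+5)}.
\end{eqnarray}
For $B'=B$, equal backgrounds, and Eq.~(\ref{condition}), both terms have the magnitude $\eta^2/[8B(J+1)(2J+3)(2J+5)]$ and they cancel. This is an independent check of Eq.~(\ref{energy}). If only the backgrounds differ, the remainder is
\begin{equation}
E_J^{(2)}=P_J\left[U_\perp-U'_\perp+(\eta-\eta')\frac{J+2}{2J+5}\right],
\end{equation}
as stated in the main text. Even a difference of ten trap depths gives less than $h\times0.2$\,Hz at $U=k_B\times1\,\mu$K.

\subsection{General polarization}

In this section $B'=B$, and we work to first order in the intensity. Let the light have fractions $p_+$, $p_0$, and $p_-$ of $\sigma^+$, $\pi$, and $\sigma^-$ polarization. We assume that the splittings within each rotational level keep $|J\rangle$ an eigenstate. The three components lead to different excited sublevels, so their shifts add. The squared matrix elements of $\mathbf{e}\cdot\mathbf{n}$ to $J'=J+1$ and $J'=J-1$ are
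\begin{eqnarray}
\label{weights}
\nonumber w_R&=&\frac{p_0+p_+m}{2m+1}+\frac{p_-}{4m^2-1},\\
w_P&=&p_-\frac{m-1}{2m-1},
\end{eqnarray}
and the corresponding lines lie at $2Bm$ and $-2B(m-1)$ from the band origin. With $s=\delta/(2B)$ and $\kappa=KI_1/(2B\eta)$, the depth is $U_J=U_\perp+\eta f(m)$, where
\begin{equation}
\label{fgeneral}
f(m)=w_R+w_P+\frac{\kappa\,w_R}{m-s}-\frac{\kappa\,w_P}{m-1+s}.
\end{equation}
The last term is absent for $J=0$. The rational expression accounts for this automatically unless $s=0$.

For $s=0$ and $J\geq1$, Eq.~(\ref{fgeneral}) simplifies to
\begin{eqnarray}
\label{forigin}
\nonumber f(m)&=&\frac{p_0+(p_++p_-)m}{2m+1}\\
&&+\kappa\,\frac{p_0-p_-+(p_+-p_-)m}{m(2m+1)},
\end{eqnarray}
while for $J=0$ the true value exceeds this expression by $\kappa p_-$. Setting $\kappa=1/2$, $p_0=p_-=p$, and $p_+=1-2p$ gives $f=(1-p)/2$ for all $J\geq1$ and $f=1/2$ for $J=0$. This is the state-dependent trap of the main text. The special role of $J=0$ is the optical analog of the fact that only this level contributes to the $m_J$-averaged static polarizability of a rigid rotor~\cite{VanVleck_1932}.

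\subsection{Limits of a single frequency}

For one color, $\kappa=K/[2B(\alpha^\parallel_{\mathrm{bg}}-\alpha^\perp_{\mathrm{bg}})]$ is a molecular constant. Suppose that $|0\rangle$ and three other stretched states have the same finite value of $f$. We show that $\kappa\leq1/2$ by distinguishing three cases.

If $p_-=0$, then
\begin{equation}
f(m)=\frac{(p_0+p_+m)(m-s+\kappa)}{(2m+1)(m-s)}.
\end{equation}
A ratio of polynomials of degree at most two that takes one value at three points is constant. The numerator and denominator then have the same roots. Since $s-\kappa\neq s$, we must have $s-\kappa=-1/2$ and $s=-p_0/p_+\leq0$. Hence $\kappa\leq1/2$.

If $p_->0$ and $s\neq0$, we write Eq.~(\ref{fgeneral}) over the denominator $(4m^2-1)(m-s)(m-1+s)$. At $m=1/2$, the numerator equals $\kappa p_-[(s-\frac12)+(\frac12-s)]=0$. After cancelling $2m-1$, $f$ is a ratio of polynomials of degree at most three, and four equal values force it to be constant. However, the last term of Eq.~(\ref{fgeneral}) has a pole at $m=1-s$, which another term can cancel only if $s=1/2$ or $s=3/2$. For $s=1/2$, $f$ has a double pole at $m=1/2$ with coefficient $\kappa p_-/2$. For $s=3/2$, it has a pole at $m=3/2$, where $w_R>0$. Thus $f$ is not constant, and this case cannot occur.

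If $p_->0$ and $s=0$, Eq.~(\ref{forigin}) is a ratio of polynomials of degree at most two. Three equal values with $J\geq1$ force it to be constant. The value for $J=0$ then differs by $\kappa p_->0$, so this case cannot occur either.

For $^{23}$Na$^{40}$K, $\kappa=1.17$. The far-detuned magic polarization is approached only in the limit $|s|\to\infty$.

\subsection{Estimates for $^{23}$Na$^{40}$K}

From Ref.~\cite{Bause_2020} we take $\omega_0=2\pi\times346.12358$\,THz, $\Gamma=2\pi\times301$\,Hz, $\Gamma_e=2\pi\times13.0$\,kHz, $B=h\times2.82173$\,GHz, $B'=h\times2.79(2)$\,GHz, $\alpha^\parallel_{\mathrm{bg}}=h\times105$\,Hz/(W/cm$^2$), and $\alpha^\perp_{\mathrm{bg}}=h\times20$\,Hz/(W/cm$^2$). They give $K/(\alpha^\parallel_{\mathrm{bg}}-\alpha^\perp_{\mathrm{bg}})=h\times6.60$\,GHz and $\varepsilon=-0.00565$.

With equal backgrounds for the two colors and $I=I_1+I_2$, Eqs.~(\ref{retuned}) and (\ref{depth}) give $I_1/I=0.426$ and $U/I=h\times62.6$\,Hz/(W/cm$^2$). A depth of $k_B\times1\,\mu\mathrm{K}=h\times20.8$\,kHz corresponds to $\eta=h\times28.3$\,kHz. Equation~(\ref{spread}) then gives $\delta U=h\times2.4$\,Hz for $J_{\max}=10$, and Eq.~(\ref{pgeneral}) gives $P_0=8.5\times10^{-7}$, $P_1=2.6\times10^{-7}$, and $P_{10}=1.1\times10^{-8}$. By Eq.~(\ref{partial}), a small relative error $r$ of $I_1/I_2$ changes $U_0-U_{10}$ by $(\frac13-\frac1{23})(\eta/2)(I_2/I)\,r=0.11\,rU$.

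For the trap of Ref.~\cite{Bause_2020}, Eqs.~(1) and (2) of that work give a polarizability of $h\times29.9$\,Hz/(W/cm$^2$) at the magic detuning. Their derivatives with respect to the detuning give excited populations of $1.27\times10^{-6}$ and $5.14\times10^{-6}$ for the two states at the same depth. Scattering through the broad background transitions is omitted for both traps.

For RbCs, Ref.~\cite{Hepworth_2025} predicts a minimum coherence time $T_2^*\approx0.9$\,s among the stretched states with $J\leq10$, for a relative intensity noise of $10^{-3}$. We convert this to a light shift by assuming Gaussian dephasing, $T_2^*=\sqrt2\,\hbar/(10^{-3}\delta U)$, which gives $\delta U\approx h\times250$\,Hz. With the standard intensity of 4.6\,kW/cm$^2$ in that work and a polarizability of $h\times34$\,Hz/(W/cm$^2$)~\cite{Guan_2021}, we infer $\delta U/U\approx1.6\times10^{-3}$.

\subsection{Effects beyond the model}

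The background depends weakly on rotation. Consider a distant parallel band of strength $K_2$ and rotational constant $B$, detuned by $\delta_2$. A line at position $x$ within this band contributes $-K_2I(1/\delta_2+x/\delta_2^2+\dots)$ to the depth. By Eq.~(\ref{weights}), the weighted sum $2B[m\,w_R-(m-1)w_P]$ of the line positions is larger for $\sigma^+$ than for $\sigma^-$ light by exactly $2BJ$. The two helicities therefore differ by a vector shift $-2BJK_2I/\delta_2^2$. For $|\delta_2|\sim h\times50$\,THz, its relative size is of order $10^{-4}$ per unit of $J$. It is largely cancelled if the second color has $\sigma^-$ polarization. It can be tuned continuously by dividing that color into $\sigma^+$ and $\sigma^-$ parts of different frequency, which leaves Eq.~(\ref{hamiltonian}) unchanged.

Rotation also stretches the bond by the fraction $4B^2J(J+1)/(\hbar\omega_v)^2\approx2\times10^{-6}J(J+1)$, where $\omega_v\approx2\pi\times3.7$\,THz is the vibrational frequency. This changes the polarizabilities and the transition strength by amounts that we have not calculated.

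Such corrections can be partly absorbed by retuning. Near Eq.~(\ref{condition}) with $B'=B$, changes of the intensity ratio, of $\delta$, and of the helicity add terms proportional to $1/(2m+1)$, $1/[m(2m+1)]$, and $m-1$ to $U_J$. Together with a constant, and after multiplication by $m(2m+1)$, these functions span all cubic polynomials. Their values at any four distinct $m$ thus form an invertible matrix. By the implicit function theorem, any four stretched states can still be given exactly equal polarizabilities under arbitrary sufficiently small corrections, provided that the required helicity is within the accessible range.

\end{document}
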